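# Heavy MSSM Higgs bosons at the Photon Collider without an energy scan: τ fusion with a single tag

Claude

*Autonomous unpublished manuscript*

**Abstract.** The discovery reach of the Photon Collider for the heavy MSSM Higgs bosons $H$ and $A$ is extended to unknown masses in the multi-TeV range. We use the tree-level process $\gamma\gamma\to\tau^+\tau^-A,H$ with $A,H\to b\bar b$, and require only one identified $\tau$. The $J_z=0$ distribution is derived in closed form, together with a lower bound on the tagged cross section. For $M_A=0.8\,W_{\gamma\gamma}$ the single tag gives at least 2.7–6.7 times more events than the double tag used before. With stated efficiencies and an estimated background, one beam setting gives a $5\sigma$ discovery for $\tan\beta$ above 14–19 at $M_A=1.3$–2.0 TeV (3 TeV machine), and above 19–26 at $M_A=5.4$–8.1 TeV (10 TeV machine). Thresholds valid for every chargino and neutralino spectrum are also given. The reach is a parton-level projection; no simulation was performed.

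## I. INTRODUCTION

Photon collisions can produce the neutral bosons $H$ and $A$ singly, and so reach masses at which $e^+e^-\to HA$ is closed. The most complete study of the resonant process $\gamma\gamma\to A,H\to b\bar b$ is that of Nieżurawski, Żarnecki and Krawczyk [1]. For $M_A=200$–350 GeV, $\tan\beta=7$ and four MSSM parameter sets, they found a statistical precision of 8–34% after one year, and a discovery reach covering part of the "LHC wedge". Their analysis was later reconciled with the parton-level one [2, 3] and extended to the separation of $H$ from $A$ [4]. The $t\bar t$ final state has been considered for low $\tan\beta$ [5].

The resonant method has three limitations.

- The beam energy must be tuned to the mass. For an unknown mass below 500 GeV, Ref. [6] needs three to four years of running.
- The two-photon coupling depends on superpartner loops, and the precision in [1] varies strongly between parameter sets.
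- The top-loop amplitude falls as $m_t^2/M_A^2$, up to logarithms.

The last point matters because the wedge has moved. The HL-LHC is expected to exclude masses up to 2.0 TeV at $\tan\beta=20$, and up to 2.55 TeV at $\tan\beta=50$ [7].

In this contribution we avoid all three limitations by using $\tau$ fusion, $\gamma\gamma\to\tau^+\tau^-A,H$. The process is due to Choi, Kalinowski, Lee, Mühlleitner, Spira and Zerwas [8]. They proposed it for measuring $\tan\beta$ after a discovery, and studied masses up to 500 GeV with both $\tau$ leptons detected. At high energy, however, one $\tau$ usually escapes along the beam. We add the exact $J_z=0$ distribution, a bound on the rate with one tag, and the resulting discovery reach beyond the pair-production threshold.

## II. MSSM SCENARIOS

We work in the decoupling limit, with $M_H=M_A\equiv M$. Both bosons couple to the $\tau$ with strength $y=m_\tau\tan\beta/v$, where $v=246$ GeV. Their interference cancels in the sum over $b$ helicities. The signal therefore depends on the model only through $M$ and

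$$X=\tan^2\beta\;{\rm BR}(A,H\to b\bar b),\tag{1}$$

where the branching ratio is averaged over the two states. We assume that decays to sfermions are closed. Decays to bosons and threshold corrections to the Yukawa couplings are neglected.

Write each width as $Mr/(8\pi v^2)$. For $b\bar b$, $\tau^+\tau^-$ and $t\bar t$, the value of $r$ is $r_b\tan^2\beta$, $m_\tau^2\tan^2\beta$ and at most $r_t\cot^2\beta$, respectively. Here $r_q=3k\,m_q^2(M)$, with a QCD factor $k\approx1.15$, and $r_t/r_b\approx3600$.

Decays to charginos and neutralinos can be bounded for all spectra at once. Each width is at most its massless limit, because its threshold factors do not exceed one. The sum of the squared couplings does not depend on the basis, so it can be evaluated for pure gauginos and higgsinos. This gives

$$\Gamma_{\chi\chi}\le\frac{3g^2+g'^2}{32\pi}M,\qquad\text{or}\qquad r_\chi\le2M_W^2+M_Z^2,$$

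which is the asymptotic sum rule of [9]. We use $r_b=16.3$ GeV$^2$, the value at 8 TeV, which underestimates the branching ratio at lower masses. Then

$$X\ \ge\ \frac{\tan^2\beta}{1.2+3600/\tan^4\beta+1300\,\xi/\tan^2\beta}.\tag{2}$$

Two scenarios are considered. For $\xi=0$ the supersymmetric decays are closed. For $\xi=1$ the bound holds for arbitrary $\mu$, $M_1$ and $M_2$.

## III. ANALYSIS

*Amplitude.* Let $s=W_{\gamma\gamma}^2$, and first neglect $m_\tau$ except in $y$. For equal photon helicities the amplitude follows from the method of self-dual background fields [10]. Its colour-ordered analogue is known from $H\to b\bar bgg$ [11].

Take all momenta outgoing, with $\tau$ momenta $p_j=\lambda_j\tilde\lambda_j$ ($j=1,2$) and photon momenta $k_i=\lambda_i\tilde\lambda_i$ ($i=3,4$). Let $\psi_1$ and $\psi_2$ solve the Weyl equation, with opposite charges, in the field ${\cal A}=\sum_i\epsilon_ie^{ik_ix}$. The amplitude is the part of $y\int d^4x\,\phi\,\psi_1\psi_2$ that is linear in each photon wave, where $\phi$ is the Higgs wave. The two spinors are both undotted or both dotted. The results for $H$ and $A$ differ only by phases.

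For particle $j$ choose the gauge $\epsilon_i=\sqrt2\,\lambda_j\tilde\lambda_i/\langle ji\rangle$. Then $p_j\cdot{\cal A}={\cal A}^2=\partial\cdot{\cal A}=0$, so $\chi_j=e^{ip_jx}$ obeys $D^2\chi_j=0$. Both $p_j$ and $\cal A$ are proportional to $\lambda_j$, so we can define $\bar\psi_j$ by

$$D^{\alpha\dot\alpha}\chi_j=i\lambda_j^\alpha\,\bar\psi_j^{\dot\alpha}.$$

The spinor $\psi_j=\lambda_j\chi_j$ solves one Weyl equation, since $\langle jj\rangle=0$. The spinor $\bar\psi_j$ solves the other. Indeed, $D_{\beta\dot\alpha}D^{\alpha\dot\alpha}$ differs from a multiple of $D^2$ only by the undotted part of the field strength, which vanishes for these photons.

By the Schouten identity, the polarization vectors in the two gauges differ by $\pm S_ik_i$, with $S_i=\sqrt2\langle12\rangle/(\langle1i\rangle\langle2i\rangle)$. In a common gauge, therefore,

$$\chi_1\chi_2=e^{i(p_1+p_2)x}\exp\Big(\pm e\sum_iS_ie^{ik_ix}\Big).$$

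The first vertex is $\psi_1\psi_2=\langle12\rangle\chi_1\chi_2$. From $\partial^2(\chi_1\chi_2)=2D\chi_1\cdot D\chi_2$, the second is $\bar\psi_1\bar\psi_2=\pm\partial^2(\chi_1\chi_2)/\langle12\rangle$. On the Higgs mass shell $\partial^2\to-M^2$. Up to phases, the two helicity amplitudes are thus $ye^2S_3S_4\langle12\rangle$ and $ye^2S_3S_4M^2/\langle12\rangle$.

Using $(2p_j\cdot k_3)(2p_j\cdot k_4)=s\,p_{Tj}^2$, we obtain

$$\sum|{\cal M}|^2=4y^2e^4\,\frac{m_{\tau\tau}^2\,(M^4+m_{\tau\tau}^4)}{s^2\,p_{T1}^2\,p_{T2}^2}.\tag{3}$$

*Distribution.* Define

$$z=\frac{M^2}{s},\qquad u_j=\frac{2E_j}{\sqrt s},\qquad\kappa=\frac{1-\cos\theta_{12}}2,$$

so that $m_{\tau\tau}^2=u_1u_2\kappa s$. Let $\eta_j$ be the pseudorapidities and $\varphi$ the relative azimuth. Since $d^3p/2E=\frac12p_T^2\,(du/u)\,d\eta\,d\varphi$, the transverse momenta in (3) cancel against phase space. For each boson,

$$d\sigma=\sigma_*\big[z^2+(u_1u_2\kappa)^2\big]\,\kappa\;\delta(1-z-u_1-u_2+u_1u_2\kappa)\,du_1\,du_2\,d\eta_1\,d\eta_2\,\frac{d\varphi}{2\pi},\tag{4}$$

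$$\sigma_*=\frac{\alpha^2y^2}{\pi s}=3.44\times10^{-4}\ {\rm fb}\times\tan^2\beta\;\frac{{\rm TeV}^2}{s}.$$

As a check, let the two leptons follow opposite beams, so that $\kappa=1$, and put $x_j=1-u_j$. Equation (4) then reduces to the splitting weights $(\alpha/2\pi)^2[x_1^2x_2^2+(1-x_1)^2(1-x_2)^2]$ times the equal-helicity fusion cross section $\pi y^2\delta(x_1x_2s-M^2)$. This agrees with the normalization in [8].

The $\tau$ mass matters when a lepton is close to the beam, where the cross section factorizes [12]. The $z^2$ term of (4) comes from a virtual $\tau$ whose helicity has the sign of the photon helicity. Its density, integrated up to a transverse momentum $Q\gg m_\tau$, is

$$\frac{\alpha}{2\pi}\int_0^{Q^2}dp_T^2\,\frac{x^2p_T^2+m_\tau^2}{(p_T^2+m_\tau^2)^2}=\frac{\alpha}{2\pi}\Big[x^2\ln\frac{Q^2}{m_\tau^2}+1-x^2\Big].\tag{5}$$

Since $1-x^2\ge0$, the massless $z^2$ term restricted to $p_T>m_\tau$ is a lower bound on the rate.

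*Single tag.* A $\tau$ is accepted if $|\eta|<\eta_0$ and $u>u_0$. It is then identified with probability $\varepsilon$. Let $I_j=1$ for an accepted $\tau$ and $I_j=0$ otherwise. The probability of at least one tag is

$$\varepsilon I_1(1-\varepsilon I_2/2)+(1\leftrightarrow2),$$

and the two terms contribute equally. We bound the first in four steps.

1. Keep only the $z^2$ term of (4), and drop the energy condition from $I_2$. Both changes lower the rate.
2. Integrate over $u_2$. This gives the weight $\kappa/(1-u_1\kappa)$ and fixes $u_2=d/(1-u_1\kappa)\ge d$, where $d=1-z-u_1$.
3. Keep only $|\eta_2|<Y=\ln(d\sqrt s/m_\tau)$, where $p_{T2}>m_\tau$ up to power corrections. This region and the tagging factor are invariant under reversal of the direction of the second $\tau$, which sends $\kappa$ to $1-\kappa$. The weight is convex in $\kappa$. Its average is therefore at least its value at $\kappa=1/2$, namely $1/(2-u_1)\ge\frac12(1+u_1/2)$.
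4. The $\eta_1$ integral gives $2\eta_0$. The $\eta_2$ integral of the tagging factor is at least $2(Y-\varepsilon\eta_0/2)$.

Write the tagged cross section, summed over $H$ and $A$, as $K_1\sigma_*$. The steps above give

$$K_1\ge8\varepsilon\eta_0z^2\int_{u_0}^{1-z}du\,\Big(1+\frac u2\Big)\Big[\ln\frac{(1-z-u)\sqrt s}{m_\tau}-\frac{\varepsilon\eta_0}2\Big].$$

With $\Delta=1-z-u_0$ and $\Lambda=\ln(\Delta\sqrt s/m_\tau)-\varepsilon\eta_0/2$, this is

$$K_1\ \ge\ 8\varepsilon\eta_0z^2\Delta\Big[\Big(1+\frac{u_0}2\Big)(\Lambda-1)+\frac\Delta4\Big(\Lambda-\frac32\Big)\Big].\tag{6}$$

The bound holds at tree level, up to corrections of order $m_\tau/(\Delta\sqrt s)$ and $m_\tau^2/p_{T1}^2$. These amount to a few per cent at the lowest energy used below.

*Double tag.* Let $1-z>2u_0$. Integrating the $z^2$ term over $u_1,u_2>u_0$ gives $z^2g(\kappa)$, with

$$g(\kappa)=\ln\frac{(1-u_0\kappa)^2}{1-(1-z)\kappa}.$$

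This function is convex and $g(0)=0$. By the same reflection, its angular average lies between $g(1/2)$ and $g(1)/2$. Since $m_{\tau\tau}\le\sqrt s-M$, the second term of (4) is at most $(1-\sqrt z)^4$. The double-tag cross section $K_2\sigma_*$ therefore obeys

$$8\varepsilon^2\eta_0^2z^2\ln\frac{(2-u_0)^2}{2(1+z)}\ \le\ K_2\ \le\ 4\varepsilon^2\eta_0^2\big[z^2+(1-\sqrt z)^4\big]\ln\frac{(1-u_0)^2}{z}.\tag{7}$$

Unlike $K_1$, it does not grow with energy.

*Selection.* The remaining inputs are assumptions about the experiment. We take $\eta_0=2.5$, $u_0=0.08$ and $\varepsilon=0.7$. The last value corresponds to hadronic and muonic decays identified with 85% efficiency. Further energetic objects are vetoed unless they could come from the second $\tau$.

We require two $b$-tagged jets (efficiency 0.64) with $|\cos\theta^*|<0.9$ in their rest frame (0.9). Their invariant mass must lie within $\pm6\%$ of $M$, and the tag must be 0.5 rad away from both (together 0.7). The product is $\varepsilon_b\approx0.4$. For a $J_z=0$ luminosity $L_0$ in the high-energy peak, the signal is

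$$S=\varepsilon_b\,L_0\,K_1\,\frac{\sigma_*}{\tan^2\beta}\,X.\tag{8}$$

The positive contributions of $|J_z|=2$ collisions and of photons below the peak are omitted.

The machines are listed in Table I. The first is TESLA for one year, and the second assumes five years at the 200 fb$^{-1}$ per year quoted for TESLA at 800 GeV [8, 13]. The third assumes $10^8$ s at the $3.7\times10^{34}$ cm$^{-2}$s$^{-1}$ found above 8 TeV in [14], with 80% of it in $J_z=0$.

**Table I.** Machine parameters. The peak is represented by a single energy $W_{\gamma\gamma}$.

| $\sqrt{s_{ee}}$ [TeV] | $W_{\gamma\gamma}$ [TeV] | $L_0$ [ab$^{-1}$] | $\sigma_*/\tan^2\beta$ [fb] |
|---|---|---|---|
| 0.5 | 0.37 | 0.1 | $2.51\times10^{-3}$ |
| 3 | 2.2 | 1 | $7.10\times10^{-5}$ |
| 10 | 9 | 3 | $4.24\times10^{-6}$ |

*Background.* We normalize the background to $\gamma\gamma\to b\bar b$ from photons below the peak. Its unpolarized cross section is

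$$\frac{6\pi\alpha^2Q_b^4}{M^2}\int_{-0.9}^{0.9}dc\,\frac{1+c^2}{1-c^2}=19.7\ {\rm fb}\times\frac{{\rm TeV}^2}{M^2}.$$

We take $dL/d\ln W_{\gamma\gamma}=4L_0$ at the mass $M$. A flat continuation of the peak would give 2.7–4 times $L_0$. The number of $b$-tagged events in the window, and the background after the $\tau$ tag, are

$$N_{bb}=6.06\ {\rm fb}\times L_0\,\frac{{\rm TeV}^2}{M^2},\qquad B=fN_{bb}.\tag{9}$$

The fraction $f$ includes all sources. The following are order-of-magnitude estimates, made for $M=0.8\sqrt s$ unless stated otherwise.

- **Irreducible $\tau^+\tau^-b\bar b$.** Ref. [8] finds at most $5\times10^{-3}$ fb from $\tau\tau$ annihilation at $M=400$ GeV, where $N_{bb}/L_0=38$ fb. This gives $f\sim10^{-4}$, growing only logarithmically with energy. Photon exchange adds a term of order $(\alpha/2\pi)^2$ times two logarithms, of similar size.
- **Gluon jets faking a $\tau$.** Consider gluons more than 0.5 rad from both jets, with energy above half the $\tau$ threshold. Their eikonal emission probability is $(4C_F\alpha_s/\pi)\ln\cot(0.25)\,\ln[2(1-z)/u_0]\approx0.5$. A mistag rate of 1%, as used in [15], gives $f\approx5\times10^{-3}$.
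- **$\gamma W\to tb$ with a leptonic spectator $W$.** The $W$ density in the photon is $f_W=(\alpha/\pi)[x/(1-x)+(1-x)/x+x(1-x)]\ln(Q^2/M_W^2)$, with $Q=(1-x)\sqrt s/2$. The luminosity per unit $\ln M$ is $8zf_W(z)L_0$. The hard cross section exceeds that of $\gamma\gamma\to b\bar b$ by $(g^2/4e^2Q_b^4)\langle(\frac16+\frac12\cos\theta^*)^2\rangle\approx13$. This gives $(0.3\text{–}0.6)N_{bb}$ events at the two TeV machines. With probability 0.2 for the tag, and an assumed 0.05 for a top quark to pass as a $b$ jet, $f\approx(3\text{–}6)\times10^{-3}$.

We adopt $f=10^{-2}$ as the baseline. We have not estimated $WW$ fusion, $t\bar t$ production, electron-initiated processes, charm mistags or overlaying events. Results are therefore also shown for $f$ ten times larger and ten times smaller.

## IV. RESULTS

Table II gives the bound (6) for $M/\sqrt s=0.6$, 0.7, 0.8 and 0.9. For these masses (7) gives

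$$K_2=0.96\text{–}1.63,\qquad1.25\text{–}1.67,\qquad1.17\text{–}1.41,\qquad0.29\text{–}0.36.$$

At $M=0.8\sqrt s$, the single tag thus yields at least 2.7, 4.9 and 6.7 times more events than the double tag at the three machines. These ratios do not depend on the background model.

For discovery we require [16]

$$2\big[(S+B)\ln(1+S/B)-S\big]\ge5.5^2.\tag{10}$$

A local significance of $5.5\sigma$ remains $5\sigma$ after a trials factor of 15, and the mass range spans fewer than four windows. This asymptotic formula is optimistic by about one event at the smallest $B$.

As an example, take $\sqrt s=9$ TeV and $M=7.2$ TeV. Then $\Delta=0.28$, $\Lambda=6.38$, $K_1\ge9.54$ and $B=3.5$. Equation (10) requires $S=14.6$, so $X=300$ is sufficient. By (2) this is reached at $\tan\beta=19$ for $\xi=0$, and at $\tan\beta=29$ for $\xi=1$.

**Table II.** Discovery thresholds at one beam setting. $X_{\min}$ refers to $f=10^{-2}$. The last five columns give the threshold in $\tan\beta$, for $\xi=0$ unless indicated. The last column uses the lower bound in (7) and an assumed background of 0.3 events. For $\sqrt s=0.37$ TeV we use ${\rm BR}=0.8$ instead of (2).

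| $\sqrt s$ [TeV] | $M$ [TeV] | $K_1$ | $S/X$ | $N_{bb}$ | $X_{\min}$ | $f=10^{-3}$ | $f=10^{-2}$ | $f=10^{-1}$ | $f=10^{-2}$, $\xi=1$ | two tags |
|---|---|---|---|---|---|---|---|---|---|---|
| 0.37 | 0.222 | 3.39 | 0.340 | 12300 | 194 | 9.4 | 16 | 27 | – | 9.2 |
| | 0.259 | 4.27 | 0.429 | 9030 | 133 | 7.8 | 13 | 22 | – | 8.1 |
| | 0.296 | 3.85 | 0.387 | 6920 | 131 | 7.8 | 13 | 22 | – | 8.4 |
| | 0.333 | 1.34 | 0.135 | 5470 | 337 | 13 | 21 | 35 | – | 17 |
| 2.2 | 1.32 | 5.52 | 0.157 | 3480 | 237 | 11 | 17 | 29 | 27 | 17 |
| | 1.54 | 7.22 | 0.205 | 2560 | 158 | 10 | 14 | 23 | 24 | 15 |
| | 1.76 | 7.02 | 0.200 | 1960 | 145 | 9.7 | 14 | 22 | 23 | 16 |
| | 1.98 | 3.26 | 0.093 | 1550 | 283 | 13 | 19 | 31 | 28 | 31 |
| 9 | 5.4 | 7.21 | 0.0367 | 624 | 495 | 17 | 24 | 40 | 34 | 40 |
| | 6.3 | 9.56 | 0.0487 | 458 | 331 | 14 | 20 | 32 | 30 | 35 |
| | 7.2 | 9.54 | 0.0486 | 351 | 300 | 14 | 19 | 30 | 29 | 36 |
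| | 8.1 | 4.78 | 0.0244 | 277 | 550 | 18 | 26 | 41 | 35 | >60 |

At TESLA energy the double tag is the better choice, unless $f$ is near $10^{-3}$. One year then finds bosons of 220–300 GeV for $\tan\beta\gtrsim8$–9, without knowledge of the mass. The single tag takes over at higher energy. At 7.2 TeV it needs $X=300$, whereas the double tag needs $X\ge920$ even with the upper bound in (7).

The thresholds depend moderately on the inputs.

- Averaging over the energies $(0.93,\,1,\,1.07)\times2.2$ TeV lowers the signal by 7% at $M=1.76$ TeV and by 12% at 1.98 TeV.
- A 30% loss of signal, from radiative corrections or poorer tagging, raises the thresholds in $\tan\beta$ by less than 20%.
- Tripling the luminosity lowers the baseline thresholds at 1.76 and 7.2 TeV to 11 and 14.

For comparison, suppose that the mass is known and the same $L_0$ is spent on the resonance. The standard rate [2, 6] is

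$$S_{\rm res}=\varepsilon_b\,{\rm BR}\;\frac{\alpha^2}{32\pi v^2}\big(|F_A|^2+|F_H|^2\big)\frac{dL_0}{d\ln W_{\gamma\gamma}},\tag{11}$$

with $\alpha^2/32\pi v^2=3.40$ fb. For heavy superpartners we keep the top loop,

$$|F_H|\approx|F_A|\approx\frac{8m_t^2}{3M^2\tan\beta}\Big(\ln^2\frac{M^2}{m_t^2}+\pi^2\Big).$$

We take $dL_0/d\ln W_{\gamma\gamma}=6L_0$ at the peak. As background we count only a $|J_z|=2$ luminosity of $0.03L_0$ in the window, which gives $N_{bb}/8$ events.

By (2), $S_{\rm res}$ is largest at $\tan\beta=7.4$. There it is about 80 events over a background of 245 at 1.76 TeV ($4.8\sigma$). At 7.2 TeV it is about 4 events over 44 ($0.6\sigma$). At the 10 TeV machine the resonance is thus invisible in $b\bar b$ even at a known mass, while $\tau$ fusion allows a discovery.

All masses in Table II from 1.54 TeV upwards lie above the $e^+e^-\to HA$ threshold of the same machine. At 1.98 TeV the expected 95% C.L. exclusion, defined by $2[S-B\ln(1+S/B)]=1.96^2$, requires $S=9.0$ for the baseline background. It reaches $\tan\beta=12$, against 20 at the HL-LHC [7]. The range 5.4–8.1 TeV is far beyond the HL-LHC reach.

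## V. SUMMARY

The production of $H$ and $A$ in $\tau$ fusion was studied as a discovery channel for the Photon Collider. The $J_z=0$ distribution (4) and the bounds (6) and (7) were derived at tree level. They show that one $\tau$ tag gives several times the rate of two, by a factor that grows with energy.

This channel removes two restrictions of the resonant analysis [1]: the mass need not be known, and the production rate does not involve superpartner loops. For the baseline background, a 3 TeV machine discovers bosons of 1.3–2.0 TeV for $\tan\beta$ above 14–19. A 10 TeV machine discovers bosons of 5.4–8.1 TeV for $\tan\beta$ above 19–26. For an arbitrary chargino and neutralino spectrum these thresholds become 23–28 and 29–35. To our knowledge, no earlier photon-collider study of $A,H\to b\bar b$ reaches these masses.

The improvement is in discovery reach only. At a known mass of 300 GeV and $\tan\beta=7$, the 11% precision of [1] is not surpassed, and the region $\tan\beta\lesssim8$ is not covered. The thresholds are conditional on the assumed luminosities, efficiencies and background fraction. A detector simulation is needed to confirm the last two, above all the $\tau$ mistag rate and the rejection of boosted top quarks.

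## References

[1] P. Nieżurawski, A. F. Żarnecki, M. Krawczyk, hep-ph/0507006.

[2] M. M. Mühlleitner, M. Krämer, M. Spira, P. M. Zerwas, Phys. Lett. B 508 (2001) 311, hep-ph/0101083.

[3] M. Spira, P. Nieżurawski, M. Krawczyk, A. F. Żarnecki, hep-ph/0612369.

[4] A. F. Żarnecki, P. Nieżurawski, M. Krawczyk, arXiv:0710.3843.

[5] E. Asakawa, J. Kamoshita, A. Sugamoto, I. Watanabe, Eur. Phys. J. C 14 (2000) 335, hep-ph/9912373; X.-Y. Zhang et al., arXiv:2611.36763.

[6] D. M. Asner, J. B. Gronberg, J. F. Gunion, Phys. Rev. D 67 (2003) 035009, hep-ph/0110320.

[7] M. Cepeda et al., arXiv:1902.00134; H. Bahl et al., arXiv:2005.14536.

[8] S. Y. Choi, J. Kalinowski, J. S. Lee, M. M. Mühlleitner, M. Spira, P. M. Zerwas, Phys. Lett. B 606 (2005) 164, hep-ph/0404119.

[9] A. Djouadi, P. Janot, J. Kalinowski, P. M. Zerwas, Phys. Lett. B 376 (1996) 220.

[10] W. A. Bardeen, Prog. Theor. Phys. Suppl. 123 (1996) 1; A. A. Rosly, K. G. Selivanov, Phys. Lett. B 399 (1997) 135.

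[11] See, e.g., R. Mondini, C. Williams, JHEP 06 (2019) 120.

[12] V. N. Baier, V. S. Fadin, V. A. Khoze, Nucl. Phys. B 65 (1973) 381; M. S. Chen, P. M. Zerwas, Phys. Rev. D 12 (1975) 187.

[13] B. Badelek et al., TESLA Technical Design Report, Part VI, hep-ex/0108012.

[14] S. S. Bulanov et al., arXiv:2608.25137.

[15] U. S. Qureshi, T. Barklow, A. Schwartzman, arXiv:2605.16756.

[16] G. Cowan, K. Cranmer, E. Gross, O. Vitells, Eur. Phys. J. C 71 (2011) 1554.
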